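\documentclass[11pt,a4paper]{amsart}
\usepackage[left=22mm,right=22mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\sHom}{\underline{\mathsf{Hom}}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\gldim}{\mathsf{gldim}}
\DeclareMathOperator{\domdim}{\mathsf{domdim}}
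\DeclareMathOperator{\sh}{\mathsf{sh}}
\DeclareMathOperator{\lk}{\mathsf{lk}}
\DeclareMathOperator{\cub}{\mathsf{cub}}
\DeclareMathOperator{\sgn}{\mathsf{sgn}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dif}{\mathbin{\triangle}}

\begin{document}
\baselineskip=14pt

\title{Higher Auslander Algebras from Zonotopal Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every generic zonotope of dimension $d\geq 2$ a finite-dimensional symmetric algebra and a family of indecomposable modules indexed by sign vectors. Two of these modules have no extensions in degrees $1,\dots,2d-2$ precisely when their sign vectors are separated in the sense of Galashin and Postnikov. We prove that the $(2d-1)$-cluster tilting modules built from this family are in bijection with the fine zonotopal tilings. This is a zonotopal counterpart of the theorem of Oppermann and Thomas on triangulations of cyclic polytopes, valid for all generic configurations and in both parities of the dimension. In particular, every tiling, and so every element of a higher Bruhat order, gives a higher Auslander algebra of global dimension $2d$ with a simple preserving duality. Its canonical tilting-cotilting module is described by the antipodal tiling.
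\end{abstract}

\maketitle

\section{Introduction and the main result}

Iyama's higher Auslander correspondence \cite{Iy} identifies the algebras $A$ with $\gldim A\leq m+1\leq\domdim A$ with the endomorphism algebras of $m$-cluster tilting modules. Cruz and Psaroudakis \cite{CP} placed these algebras, and the minimal Auslander--Gorenstein algebras of \cite{IS}, in the framework of relative Auslander and relative Auslander--Gorenstein pairs, and attached to such pairs canonical tilting-cotilting modules. Their theory is most symmetric in even dimension $2d$. Their examples of large dimension come from Schur algebras and carry a simple preserving duality. A basic problem in this area is to find such algebras, and to find combinatorial models which explain when a module is cluster tilting.

The best known higher-dimensional model is due to Oppermann and Thomas \cite{OT}. For the higher Auslander algebras of type $A$, they showed that extensions detect intersections of simplices in an even-dimensional cyclic polytope, and that cluster tilting objects in the associated higher cluster category correspond to triangulations. Over self-injective algebras, cluster tilting modules are scarce: by Erdmann and Holm \cite{EH}, their existence forces all modules to have complexity at most one. The known sources include orbit algebras of repetitive categories \cite{DI}, constructions from fractionally Calabi--Yau algebras \cite{CIM}, and a block of quaternion type \cite{BM}.

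In this paper, we show that the tilings of any generic zonotope are a model for cluster tilting over a symmetric algebra. Let $v_1,\dots,v_n\in\RR^d$ be \emph{generic}, that is, any $d$ of them are linearly independent. The zonotope $Z=\sum_i[-v_i,v_i]$ is a projection of the cube $[-1,1]^n$. A fine zonotopal tiling is a subdivision of $Z$ into parallelepipeds which are images of faces of the cube, so its vertices are labelled by sign vectors $\alpha\in\{\pm1\}^n$. We call $\alpha$ \emph{interior} if $\sum_i\alpha_iv_i$ is not a vertex of $Z$. The notion of separated sign vectors, from \cite{GP}, is recalled in Definition~\ref{defsep}. Our main result is proved in Corollary~\ref{corX} and Theorems~\ref{thmext} and~\ref{mainthm}.

\begin{thmintroduction}
Let $v_1,\dots,v_n\in\RR^d$ be generic, with $n>d\geq2$, and let $k$ be a field with at least $n$ elements. There are a finite-dimensional symmetric $k$-algebra $\Lambda$ with $\binom{n-1}{d-1}$ simple modules, and pairwise non-isomorphic indecomposable non-projective $\Lambda$-modules $X_\alpha$ indexed by the interior sign vectors, with the following properties.
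\begin{enumerate}[(1)]
\item $\Omega^dX_\alpha\simeq X_{-\alpha}$ for every $\alpha$.
\item $\Ext^i_\Lambda(X_\alpha,X_\beta)=0$ for all $1\leq i\leq 2d-2$ if and only if $\alpha$ and $\beta$ are separated.
\item For a set $\mathcal{X}$ of interior sign vectors, the module $M=\Lambda\oplus\bigoplus_{\alpha\in\mathcal{X}}X_\alpha$ is $(2d-1)$-cluster tilting if and only if $\mathcal{X}$ is the set of interior vertices of a fine zonotopal tiling of $Z$.
\end{enumerate}
In that case, $\End_\Lambda(M)^{\op}$ has $\binom nd$ simple modules and a simple preserving duality, and its global and dominant dimensions are equal to $2d$.
\end{thmintroduction}

In the language of \cite{CP}, every separated set gives a relative $2d$-Auslander--Gorenstein pair, and this pair is a relative Auslander pair exactly when the set comes from a tiling. The endomorphism algebra of the canonical tilting-cotilting module belongs to the image of the tiling under $x\mapsto-x$ (Corollary~\ref{cortilting}). The case $n=d+1$ recovers the finite type blocks of Schur algebras mentioned in \cite{CP}. For cyclic zonotopes, the theorem realises all elements of the higher Bruhat order $B(n,d)$ as cluster tilting modules over a single algebra.

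The algebras that we use originate in hypertoric geometry. For $k=\RR$, a regular tiling and a natural choice of parameters, $\End_\Lambda(M)^{\op}$ is the convolution algebra of Braden, Licata, Proudfoot and Webster \cite{BLPW}; see also \cite{MV,BLPW2}. They proved that it is quasi-hereditary and Koszul, and they determined its projective-injective modules. In that case the higher Auslander property can also be extracted from their results, although we have not seen it recorded. Kowalenko and Mautner \cite{KM} extended the definition of these algebras to oriented matroids. Our contribution is the homological description of the whole family $X_\alpha$ over $\Lambda$, and the equivalence (3), which covers non-regular tilings as well. We do not classify the cluster tilting $\Lambda$-modules having summands outside this family.

Our strategy is to study the endomorphism algebra of all the modules $X_\alpha$ at once. Its projective modules are artinian quotients of face rings of balls and spheres. Hochster's formula converts the homological questions into acyclicity statements for induced subcomplexes. All of these follow from one lemma on ample subsets of a cube.

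In Section~\ref{sec2}, we collect the combinatorial and commutative algebra tools. In Section~\ref{sec3}, we construct $\Lambda$ and prove that it is symmetric. In Section~\ref{sec4}, we compute syzygies and extensions of the modules $X_\alpha$. The characterisation of tilings is proved in Section~\ref{sec5}, and Section~\ref{sec6} contains examples.

\section{Preliminaries}\label{sec2}

Throughout, $k$ is a field, modules are left modules and $D=\Hom_k(-,k)$. For a graded module $M$, we obtain $M\langle s\rangle$ by raising all degrees by $s$. A module $M$ over a finite-dimensional algebra $\Lambda$ is \textbf{$m$-cluster tilting} if
\[
\add M=\{X\mid \Ext^i_\Lambda(M,X)=0,\ 0<i<m\}=\{X\mid \Ext^i_\Lambda(X,M)=0,\ 0<i<m\},
\]
where $X$ runs through the finitely generated modules.

\begin{Theorem}[\cite{Iy}]\label{thmIyama}
Let $M$ be a generator-cogenerator over $\Lambda$ and let $A=\End_\Lambda(M)^{\op}$. Then $M$ is $m$-cluster tilting if and only if $\gldim A\leq m+1\leq\domdim A$.
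\end{Theorem}

Let $Q$ be the sum of the indecomposable projective-injective $A$-modules. In the terminology of \cite[Definition~4.5]{CP}, $(A,Q)$ is a \textbf{relative $m$-Auslander--Gorenstein pair} if $\domdim A\geq m$ and $A$ has self-injective dimension at most $m$ on both sides. It is a \textbf{relative $m$-Auslander pair} if moreover $\gldim A<\infty$, in which case $\gldim A\leq m$.

\subsection*{Sign vectors and tilings}
We fix $n>d\geq2$ and generic vectors $v_1,\dots,v_n\in\RR^d$. Put
\[
r=n-d,\qquad E=\{1,\dots,n\},\qquad \cS=\{\pm1\}^E .
\]
Let $\pi\colon\RR^E\to\RR^d$ be the map $\lambda\mapsto\sum_i\lambda_iv_i$, so that $Z=\pi([-1,1]^E)$. For $\alpha,\beta\in\cS$ and $F\subseteq E$, we write $\alpha\dif\beta=\{i\mid\alpha_i\neq\beta_i\}$, and $\alpha^F$ for the sign vector with $\alpha\dif\alpha^F=F$. A vector $\lambda\in\RR^E$ \textbf{conforms} to $\alpha$ if $\alpha_i\lambda_i\geq0$ for all $i$. The vertices of $Z$ are labelled by
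\[
\cV=\{\alpha\in\cS\mid\text{there is }x\in\RR^d\text{ with }\alpha_i\langle v_i,x\rangle>0\text{ for all }i\},
\]
and $\cI=\cS\setminus\cV$ is the set of interior sign vectors. Both sets are stable under $\alpha\mapsto-\alpha$.

\begin{Def}[\cite{GP}]\label{defsep}
Two sign vectors $\alpha,\beta$ are \textbf{separated} if no non-zero $\lambda\in\ker\pi$ with support in $\alpha\dif\beta$ conforms to $\alpha$. A subset of $\cS$ is separated if its elements are pairwise separated. A \textbf{fine zonotopal tiling} of $Z$ is a subcomplex of the cube $[-1,1]^E$ which $\pi$ maps homeomorphically onto $Z$.
\end{Def}

Replacing $\lambda$ by $-\lambda$ shows that separation is a symmetric relation.

\begin{Lemma}\label{lemGordan}
Let $\alpha,\beta\in\cS$.
\begin{enumerate}[(i)]
\item $\alpha\in\cV$ if and only if no non-zero vector of $\ker\pi$ conforms to $\alpha$.
\item $\alpha$ and $\beta$ are separated if and only if some $\gamma\in\cV$ agrees with $\alpha$ on $\alpha\dif\beta$.
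\end{enumerate}
In particular, the elements of $\cV$ are separated from all sign vectors.
\end{Lemma}
\begin{proof}
Let $F\subseteq E$. By Gordan's theorem, the vectors $\alpha_iv_i$, $i\in F$, have no non-trivial non-negative dependence if and only if some $x$ satisfies $\alpha_i\langle v_i,x\rangle>0$ for all $i\in F$. After a perturbation, $x$ is orthogonal to no $v_i$. Now take $F=E$ and $F=\alpha\dif\beta$.
\end{proof}

The only fact about tilings that we need is the following.

\begin{Theorem}[{\cite[Theorem~2.7]{GP}}]\label{thmGP}
A separated subset of $\cS$ has at most $\sum_{j=0}^d\binom nj$ elements. Taking the set of vertices is a bijection from the fine zonotopal tilings of $Z$ to the separated subsets of this size.
\end{Theorem}

By maximality, the vertex set of a tiling contains $\cV$.

\subsection*{Ample sets}
Let $\cA\subseteq\cS$. A subset $F\subseteq E$ is \textbf{shattered} by $\cA$ if the projection $\cA\to\{\pm1\}^F$ is surjective. We write $\sh\cA$ for the set of shattered subsets, and we call $\cA$ \textbf{ample} if $|\cA|=|\sh\cA|$. Let $\cub\cA$ be the complex of those faces of $[-1,1]^E$ whose vertices all lie in $\cA$. For $\alpha\in\cA$, we have the simplicial complex
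\[
\lk_\cA(\alpha)=\{F\subseteq E\mid\alpha^{G}\in\cA\text{ for all }G\subseteq F\}.
\]
For a simplicial complex $\Sigma$ on $E$, we write $\Sigma|_F=\{G\in\Sigma\mid G\subseteq F\}$. We do not require all elements of $E$ to be vertices of $\Sigma$. A complex is \textbf{acyclic} if its reduced homology over $k$ vanishes in all degrees, including degree $-1$.

Ample sets are the lopsided sets of Lawrence \cite{La}; see also \cite{BCDK}. The next lemma is well known, and we include its short proof.

\begin{Lemma}\label{lemample}
Every $\cA\subseteq\cS$ satisfies $|\cA|\leq|\sh\cA|$. If $\cA$ is ample, then so is its intersection with any face of the cube. If $\cA$ is ample and non-empty, then $\cub\cA$ is acyclic.
\end{Lemma}
\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being clear. Fix $i\in E$ and let $\cA^\pm\subseteq\{\pm1\}^{E\setminus\{i\}}$ be the two halves of $\cA$. A set $F\subseteq E\setminus\{i\}$ is shattered by $\cA$ if and only if it is shattered by $\cA^+\cup\cA^-$. The set $F\cup\{i\}$ is shattered by $\cA$ if and only if $F$ is shattered by both halves. Hence
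\[
|\sh\cA|=|\sh(\cA^+\cup\cA^-)|+|\sh\cA^+\cap\sh\cA^-| .
\]
The right hand side is at least $|\sh\cA^+|+|\sh\cA^-|$. By induction, this gives the inequality and shows that the halves of an ample set are ample.

The right hand side is also at least $|\sh(\cA^+\cup\cA^-)|+|\sh(\cA^+\cap\cA^-)|\geq|\cA|$. So if $\cA$ is ample, then $\cA^+\cap\cA^-$ is ample and $\sh(\cA^+\cap\cA^-)=\sh\cA^+\cap\sh\cA^-$. If one half is empty, the last claim holds by induction. Otherwise both halves shatter $\emptyset$, and so $\cA^+\cap\cA^-\neq\emptyset$. Then $\cub\cA$ is obtained by joining the acyclic complexes $\cub\cA^\pm$ by a cylinder over the acyclic complex $\cub(\cA^+\cap\cA^-)$. It is therefore acyclic.
\end{proof}

\begin{Lemma}\label{lemlink}
Let $\cA$ be ample and let $\alpha\neq\beta$ be elements of $\cA$. Then $\lk_\cA(\alpha)|_{\alpha\dif\beta}$ is acyclic.
\end{Lemma}
\begin{proof}
After intersecting $\cA$ with the smallest face containing $\alpha$ and $\beta$, we may assume that $\beta=-\alpha$. The faces of $\cub\cA$ which do not contain $\alpha$ form the subcomplex
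\[
W=\bigcup_{i}\cub\{\gamma\in\cA\mid\gamma_i=\beta_i\}.
\]
Every intersection of members of this union contains $\beta$, so it is acyclic by Lemma~\ref{lemample}. Thus $W$ is acyclic by the Mayer--Vietoris sequence, and $H_*(\cub\cA,W)=0$. The cellular chain complex of this pair is, up to a shift, the augmented chain complex of $\lk_\cA(\alpha)$.
\end{proof}

\subsection*{Face rings}
Let $R=k[z_1,\dots,z_n]$ with $\deg z_i=1$, and write $z^F=\prod_{i\in F}z_i$. The face ring of $\Sigma$ is $k[\Sigma]=R/(z^F\mid F\notin\Sigma)$. We use the following facts; see \cite[Chapter~5]{BH} and \cite[Corollary~5.12]{MS}.
\begin{enumerate}[(F1)]
\item (Hochster's formula.) The generators of the minimal $\ZZ^E$-graded free resolution of $k[\Sigma]$ have squarefree multidegrees $F\subseteq E$. In homological degree $j$, there are $\dim_k\widetilde H^{|F|-j-1}(\Sigma|_F;k)$ generators of multidegree $F$.
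\item If $\Sigma$ is a ball or a sphere of dimension $r-1$, then $k[\Sigma]$ is Cohen--Macaulay of dimension $r$. If $\Sigma$ is a sphere, then $k[\Sigma]$ is Gorenstein and has Hilbert series $h(t)/(1-t)^r$ with $h$ monic of degree $r$.
\end{enumerate}

\section{A symmetric algebra attached to a zonotope}\label{sec3}

The construction depends on two choices. The first is a vector $\xi\in\RR^d$ such that $v_1,\dots,v_n,\xi$ is still generic. The second is a family of linear forms $u_1,\dots,u_n$ in a polynomial ring $S$ in $d$ variables over $k$, any $d$ of which are linearly independent. If $k$ has at least $n$ elements, a Vandermonde matrix provides such forms. We place linear forms in degree $2$ and write $u^F=\prod_{i\in F}u_i$.

For $\beta\in\cS$, consider the polyhedron
\[
\Pi_\beta=\{\lambda\in\pi^{-1}(\xi)\mid\lambda\text{ conforms to }\beta\}.
\]
We put
\[
\cB=\{\beta\in\cS\mid\Pi_\beta\neq\emptyset\},\qquad\cU=\cS\setminus\cB,\qquad\cP=\cB\cap\cV,
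\]
and $\Sigma_\beta=\lk_\cB(\beta)$ for $\beta\in\cB$.

By genericity, the coordinate hyperplanes cut out an arrangement in general position in the $r$-dimensional affine space $\pi^{-1}(\xi)$: any $r$ of them meet in one point, and no $r+1$ of them meet. Its closed regions are the $\Pi_\beta$ with $\beta\in\cB$. They are simple $r$-dimensional polyhedra containing no line. The vertices of the arrangement are the points $\lambda^b$, where $b\subseteq E$ has $d$ elements and $\lambda^b$ is the unique point of $\pi^{-1}(\xi)$ with support $b$.

\begin{Lemma}\label{lempoly}
The following assertions hold.
\begin{enumerate}[(i)]
\item $\cU\subseteq\cV$, so that $\cS=\cU\sqcup\cP\sqcup\cI$.
\item For $\beta\in\cB$, the polyhedron $\Pi_\beta$ is bounded if and only if $\beta\in\cP$. Moreover, $|\cP|=\binom{n-1}{d-1}$.
\item For $\beta\in\cB$, a set $F$ lies in $\Sigma_\beta$ if and only if some $\lambda\in\Pi_\beta$ vanishes on $F$. The complex $\Sigma_\beta$ is an $(r-1)$-sphere if $\beta\in\cP$, and an $(r-1)$-ball if $\beta\in\cI$.
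\item $\cB$ is ample.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\beta\in\cI$. Some non-zero $\lambda\in\ker\pi$ conforms to $\beta$, and its support has more than $d$ elements. The vectors $\beta_iv_i$ with $\lambda_i\neq0$ span $\RR^d$ and have a strictly positive dependence. They therefore generate $\RR^d$ as a cone, and $\Pi_\beta\neq\emptyset$.

(ii) The recession cone of $\Pi_\beta$ consists of the vectors of $\ker\pi$ which conform to $\beta$, so Lemma~\ref{lemGordan} applies. An arrangement of $n$ hyperplanes in general position in $\RR^r$ has $\binom{n-1}{r}$ bounded regions.

(iii) If $\lambda\in\Pi_\beta$ vanishes on $F$, then $\lambda\in\Pi_{\beta^G}$ for all $G\subseteq F$. Conversely, let $F\in\Sigma_\beta$ and $i\in F$. By induction on $|F|$, both $\Pi_\beta$ and $\Pi_{\beta^{\{i\}}}$ contain a point vanishing on $F\setminus\{i\}$. A convex combination of these points vanishes on $F$ and lies in $\Pi_\beta$.

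Consequently, if $\Pi_\beta$ is bounded, then $\Sigma_\beta$ is the boundary complex of the polar simplicial polytope. If it is unbounded, we impose the inequality $\sum_i\beta_i\lambda_i\leq c$ for large $c$. This gives a simple polytope with one more facet. Thus $\Sigma_\beta$ arises from the boundary of a simplicial $r$-polytope by deleting a vertex, and it is a ball.

(iv) The arrangement has $\sum_{j=0}^r\binom nj$ regions. If $\cB$ shatters $F$, the convexity argument in (iii) gives a point of $\pi^{-1}(\xi)$ vanishing on $F$, so $|F|\leq r$. Hence $|\sh\cB|\leq|\cB|$, and equality holds by Lemma~\ref{lemample}.
\end{proof}

The map $k[z_1^2,\dots,z_n^2]\to S$, $z_i^2\mapsto u_i$, is surjective. Its kernel is generated by $r$ independent linear combinations $\theta=(\theta_1,\dots,\theta_r)$ of the $z_i^2$. These form a regular sequence in $R$, and
\[
H:=R/(\theta)=\bigoplus_{F\subseteq E}Sz^F
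\]
is a complete intersection of dimension $d$.

\begin{Def}
Let $C$ be the graded algebra with a complete set of orthogonal idempotents $e_\alpha$, $\alpha\in\cS$, and with
\[
e_\alpha Ce_\beta=Sz^{\alpha\dif\beta},
\]
the multiplication being induced by that of $H$. For $\cA\subseteq\cS$, put $e_\cA=\sum_{\alpha\in\cA}e_\alpha$. We define
\[
\Gamma=C/Ce_\cU C,\qquad e=e_\cP,\qquad\Lambda=e\Gamma e,\qquad X_\alpha=e\Gamma e_\alpha .
\]
\end{Def}

Explicitly, the multiplication $e_\alpha Ce_\gamma\times e_\gamma Ce_\beta\to e_\alpha Ce_\beta$ is given by
\begin{equation}\label{eqmult}
z^{\alpha\dif\gamma}\cdot z^{\gamma\dif\beta}=u^{(\alpha\dif\gamma)\cap(\gamma\dif\beta)}\,z^{\alpha\dif\beta}.
\end{equation}
A $C$-module is the same as an $H$-module with a decomposition $Y=\bigoplus_\alpha e_\alpha Y$ such that $z_i$ maps $e_\alpha Y$ to $e_{\alpha^{\{i\}}}Y$. The projective module $Ce_\beta$ is $H$ with its generator placed at $\beta$. We denote its one-dimensional graded top by $L_\beta$. The identifications $e_\alpha Ce_\beta=e_\beta Ce_\alpha$ define an anti-involution of $C$ which fixes all $e_\alpha$. It descends to $\Gamma$ and to the algebras $e_\cA\Gamma e_\cA$, and gives them a simple preserving duality.

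\begin{Prop}\label{propres}
Let $\beta\in\cB$. Then $\theta$ is a regular sequence on $k[\Sigma_\beta]$, and $\Gamma e_\beta=k[\Sigma_\beta]/(\theta)$ is finite-dimensional. Moreover, there is an exact sequence of graded $C$-modules
\begin{equation}\label{eqres}
0\to P_d\to\cdots\to P_1\to P_0=Ce_\beta\to\Gamma e_\beta\to0
\end{equation}
with $P_j\in\add Ce_\cU$ for $j\geq1$.
\end{Prop}
\begin{proof}
The submodule $Ce_\cU Ce_\beta$ of $H$ is generated by the $z^F$ with $\beta^F\in\cU$. These monomials generate the ideal of $\Sigma_\beta$, which gives the description of $\Gamma e_\beta$.

Consider a zero $z$ of this ideal and of $\theta$, over an algebraic closure of $k$. Then $z_i^2=u_i(x)$ for all $i$ and some point $x$. The support of $z$ is a face of $\Sigma_\beta$, so at least $d$ of the $u_i$ vanish at $x$. Hence $x=0$ and $z=0$. Thus $\theta$ is a system of parameters of $k[\Sigma_\beta]$, and it is a regular sequence by (F2).

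By (F2) and the Auslander--Buchsbaum formula, the minimal free resolution of $k[\Sigma_\beta]$ over $R$ has length $n-r=d$. It remains exact modulo $\theta$, and a generator of multidegree $F$ then gives a summand $Ce_{\beta^F}$. For a generator in positive homological degree, (F1) shows that $F\neq\emptyset$ and that $\Sigma_\beta|_F$ is not acyclic. Since $\cB$ is ample, Lemma~\ref{lemlink} gives $\beta^F\in\cU$.
\end{proof}

In particular, $\Gamma$ is a basic finite-dimensional algebra with simple modules $L_\beta$, $\beta\in\cB$, and $\Lambda$ has $\binom{n-1}{d-1}$ simple modules.

\begin{Cor}\label{corepi}
The following assertions hold.
\begin{enumerate}[(i)]
\item $\Ext^i_\Gamma(Y,Y')\simeq\Ext^i_C(Y,Y')$ for all $\Gamma$-modules $Y,Y'$ and all $i$.
\item If $Y$ is a bounded complex of $C$-modules whose homology is annihilated by $e_\cU$, then the canonical map $Y\to\Gamma\otimes^{\mathbb L}_CY$ is an isomorphism in the derived category.
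\end{enumerate}
\end{Cor}
\begin{proof}
For $j\geq1$, the terms of \eqref{eqres} satisfy $\Hom_C(P_j,Y')=0$ and $\Gamma\otimes_CP_j=0$. So projective $\Gamma$-modules are acyclic for $\Hom_C(-,Y')$ and for $\Gamma\otimes_C-$. Computing with projective resolutions over $\Gamma$, we obtain (i), and (ii) for modules. The general case of (ii) follows by truncation.
\end{proof}

The trace constructed next is an algebraic form of integration over a toric variety. The point is to normalise it compatibly for all the polytopes $\Pi_\beta$.

\begin{Prop}\label{propsym}
The algebra $\Lambda$ is symmetric, with a symmetrising form supported in degree $2r$. There are isomorphisms of graded bimodules
\[
\Gamma e\simeq D(e\Gamma)\langle2r\rangle\quad\text{and}\quad e\Gamma\simeq D(\Gamma e)\langle2r\rangle .
\]
\end{Prop}
\begin{proof}
We first note the following fact.
\begin{enumerate}
\item[$(*)$] If $E'\subseteq E$ has $d+j$ elements, with $j\geq0$, then the $u^G$ with $G\subseteq E'$ and $|G|=j$ span $S_{2j}$.
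\end{enumerate}
Indeed, $S_{2j}$ is spanned by products of $j$ forms $u_i$ with $i\in E'$. If such a product has a repeated factor, then at least $d$ of these forms do not occur in it. Expressing one copy of the repeated factor through them, we obtain products with more distinct factors.

Let $\beta\in\cP$. By (F2) and Proposition~\ref{propres}, $\Gamma e_\beta=k[\Sigma_\beta]/(\theta)$ is an artinian Gorenstein ring with Hilbert series $(1+t)^rh(t)$. Its socle is therefore its one-dimensional component of degree $2r$. The subring $e_\beta\Gamma e_\beta$ is the face ring of $\Sigma_\beta$ in the variables $z_i^2$, modulo $\theta$. It has Hilbert series $h(t^2)$, and so it contains the socle. By $(*)$, the socle is spanned by the elements $u^{E\setminus b}e_\beta$ with $|b|=d$. Such an element is zero unless $\lambda^b\in\Pi_\beta$.

Fix a basis of the space of linear forms, and put
\[
c_b=\sgn\det(\lambda^b_iv_i)_{i\in b}\cdot\det(u_i)_{i\in b}\in k^\times .
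\]
This does not depend on the ordering of $b$. We claim that $\omega_\beta:=c_b\,u^{E\setminus b}e_\beta$ is the same for all vertices $\lambda^b$ of $\Pi_\beta$.

It suffices to compare the two vertices of an edge, say $b=a\cup\{i\}$ and $b'=a\cup\{j\}$. Put $G=E\setminus(a\cup\{i,j\})$. The edge consists of the points of $\Pi_\beta$ vanishing on $G$, and no coordinate $l\in a$ vanishes anywhere on it. Hence $G\cup\{l\}\notin\Sigma_\beta$ and $u_lu^Ge_\beta=0$ for $l\in a$. Write $u_a$ for the tuple $(u_l)_{l\in a}$. The form $\det(u_a,u_i)u_j-\det(u_a,u_j)u_i$ lies in the span of $u_a$. Multiplying it by $u^Ge_\beta$, we get
\[
\det(u_a,u_i)\,u^{E\setminus b}e_\beta=\det(u_a,u_j)\,u^{E\setminus b'}e_\beta .
\]
With the same orderings of $b$ and $b'$, the signs occurring in $c_b$ and $c_{b'}$ are both equal to the sign of $\det((\beta_lv_l)_{l\in a},\xi)$. This proves the claim. In particular, $\omega_\beta$ spans the socle of $\Gamma e_\beta$.

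Let $\tau\colon\Lambda\to k$ be the linear form which sends each $\omega_\beta$ to $1$ and vanishes outside degree $2r$. It vanishes on $e_\beta\Lambda e_\gamma$ for $\beta\neq\gamma$. For $|b|=d$ we have
\begin{equation}\label{eqtrace}
\tau(u^{E\setminus b}e_\beta)=\begin{cases}c_b^{-1}&\text{if }\beta_i=\sgn\lambda^b_i\text{ for all }i\in b,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\beta,\gamma\in\cP$, $x\in e_\beta\Lambda e_\gamma$ and $y\in e_\gamma\Lambda e_\beta$, and put $F=\beta\dif\gamma$. By \eqref{eqmult}, there is $s\in S$ with $xy=su^Fe_\beta$ and $yx=su^Fe_\gamma$. Only the component of $s$ of degree $2(r-|F|)$ contributes to $\tau$. By $(*)$ for $E'=E\setminus F$, the corresponding component of $su^F$ is a combination of elements $u^{E\setminus b}$ with $|b|=d$ and $b\cap F=\emptyset$. Since $\beta$ and $\gamma$ agree on such a set $b$, formula \eqref{eqtrace} gives $\tau(xy)=\tau(yx)$. Thus $\tau$ is a trace.

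Finally, let $0\neq y\in\Gamma e$, and choose $\beta\in\cP$ with $ye_\beta\neq0$. The module $\Gamma ye_\beta$ contains the socle of $\Gamma e_\beta$, so $xye_\beta=\omega_\beta$ for some $x\in e_\beta\Gamma$. Then $\tau(xy)=1$. As $\dim e\Gamma=\dim\Gamma e$ by the anti-involution, the pairing $e\Gamma\times\Gamma e\to k$, $(x,y)\mapsto\tau(xy)$, is perfect. It gives both bimodule isomorphisms, and it restricts to a perfect pairing on $\Lambda$.
\end{proof}

\section{Extensions and separation}\label{sec4}

In this section, we prove the first two assertions of the main result. Write $I_\beta=D(e_\beta\Gamma)$ for the injective hull of $L_\beta$ over $\Gamma$. By Proposition~\ref{propsym}, $I_\beta$ is projective for $\beta\in\cP$.

\begin{Prop}\label{propinj}
For $\beta\in\cI$, the minimal graded injective resolution of $\Gamma e_\beta$ has the form
\begin{equation}\label{eqinj}
0\to\Gamma e_\beta\to Q^0\to\cdots\to Q^{d-1}\to I_{-\beta}\langle r-d\rangle\to0,
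\end{equation}
where $Q^j\in\add\Gamma e=\add D(e\Gamma)$.
\end{Prop}
\begin{proof}
The Koszul complex shows that $\Ext^*_R(k,R)$ is one-dimensional, in cohomological degree $n$ and multidegree $(-1,\dots,-1)$. By Rees' lemma,
\[
\Ext^i_H(k,H)\simeq\Ext^{i+r}_R(k,R)\langle2r\rangle .
\]
This isomorphism respects multidegrees modulo $2$, since the $\theta_j$ have multidegree zero modulo $2$. The groups $\Ext_C^i(L_\gamma,Ce_\delta)$ are the components of $\Ext^i_H(k,H)$ for this grading. Hence
\begin{equation}\label{eqAS}
\Ext^i_C(L_\gamma,Ce_\delta)\simeq\begin{cases}k\langle r-d\rangle&\text{if }i=d\text{ and }\delta=-\gamma,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $\gamma\in\cB$, and let $P_\bullet$ be the resolution \eqref{eqres}. By \eqref{eqAS} and Corollary~\ref{corepi},
\[
\Ext^i_\Gamma(L_\gamma,\Gamma e_\beta)\simeq H_{d-i}\big(\Ext^d_C(L_\gamma,P_\bullet)\big).
\]
This vanishes for $i>d$. If $\gamma\in\cI$, then $-\gamma\notin\cU$, so only $P_0$ contributes. In this case the group is $k\langle r-d\rangle$ for $i=d$ and $\gamma=-\beta$, and it is zero otherwise. If $\gamma\in\cP$, then $\gamma\neq-\beta$, so $P_0$ does not contribute and the group vanishes for $i=d$. These groups determine the terms of the minimal injective resolution, and the result follows.
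\end{proof}

\begin{Cor}\label{corX}
Let $\alpha,\beta\in\cB$.
\begin{enumerate}[(i)]
\item Right multiplication gives $e_\alpha\Gamma e_\beta\simeq\Hom_\Lambda(X_\alpha,X_\beta)$. The modules $X_\alpha$, $\alpha\in\cB$, are indecomposable and pairwise non-isomorphic, and $X_\alpha$ is projective if and only if $\alpha\in\cP$.
\item $\Ext^i_\Lambda(X_\alpha,X_\beta)=0$ for $1\leq i\leq d-2$.
\item If $\beta\in\cI$, there is an exact sequence of graded $\Lambda$-modules
\begin{equation}\label{eqhalf}
0\to X_\beta\to J^0\to\cdots\to J^{d-1}\to X_{-\beta}\langle-n\rangle\to0
\end{equation}
with all $J^j$ projective-injective. In particular, $\Omega^dX_{-\beta}\simeq X_{\beta}$ as ungraded modules.
\end{enumerate}
\end{Cor}
\begin{proof}
Let $\beta\in\cI$. We multiply \eqref{eqinj} by $e$ and put $J^j=eQ^j$. By Proposition~\ref{propsym},
\[
eI_{-\beta}=D(e_{-\beta}\Gamma e)\simeq X_{-\beta}\langle-2r\rangle .
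\]
This gives \eqref{eqhalf}.

For $I\in\add D(e\Gamma)$, the canonical map $I\to\Hom_\Lambda(e\Gamma,eI)$ is an isomorphism. So $\Hom_\Lambda(e\Gamma,-)$ sends $J^0\to\cdots\to J^{d-1}$ back to $Q^0\to\cdots\to Q^{d-1}$. Since $d\geq2$, we obtain $\Hom_\Lambda(e\Gamma,X_\beta)\simeq\Gamma e_\beta$ and $\Ext^i_\Lambda(e\Gamma,X_\beta)=0$ for $1\leq i\leq d-2$. Both statements also hold for $\beta\in\cP$, because then $\Gamma e_\beta\in\add D(e\Gamma)$. The remaining assertions follow, as $\Gamma$ is basic and $\Lambda=\bigoplus_{\alpha\in\cP}X_\alpha$.
\end{proof}

\begin{Theorem}\label{thmext}
Let $\alpha,\beta\in\cI$ and $1\leq i\leq2d-2$. Then $\Ext^i_\Lambda(X_\alpha,X_\beta)\neq0$ if and only if $i\in\{d-1,d\}$ and $\alpha,\beta$ are not separated.
\end{Theorem}
\begin{proof}
Since $\cV=\cU\sqcup\cP$, Corollary~\ref{corX} gives
\[
\Ext^d_\Lambda(X_\alpha,X_\beta)\simeq\sHom_\Lambda(X_\alpha,X_{-\beta})\simeq e_\alpha(\Gamma/\Gamma e\Gamma)e_{-\beta}=e_\alpha(C/Ce_\cV C)e_{-\beta}.
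\]
For any $\gamma$, we have $(\alpha\dif\gamma)\cap(\gamma\dif(-\beta))=(\alpha\dif\gamma)\cap(\alpha\dif\beta)$. Thus \eqref{eqmult} yields
\[
\Ext^d_\Lambda(X_\alpha,X_\beta)\simeq S\big/\big(u^{(\alpha\dif\gamma)\cap(\alpha\dif\beta)}\mid\gamma\in\cV\big).
\]
The generators of this ideal are homogeneous. So the quotient is zero if and only if one of them has degree zero, that is, if and only if some $\gamma\in\cV$ agrees with $\alpha$ on $\alpha\dif\beta$. By Lemma~\ref{lemGordan}, this settles the case $i=d$.

As $\Lambda$ is symmetric and $\Omega^{2d}X_\alpha\simeq X_\alpha$, Auslander--Reiten duality gives
\[
D\Ext^i_\Lambda(X_\alpha,X_\beta)\simeq\sHom_\Lambda(X_\beta,\Omega^{i+1}X_\alpha)\simeq\Ext^{2d-1-i}_\Lambda(X_\beta,X_\alpha).
\]
This reduces the case $i=d-1$ to the case $i=d$, and the range $d+1\leq i\leq2d-2$ to the range $1\leq i\leq d-2$. In the latter range the groups vanish by Corollary~\ref{corX}(ii).
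\end{proof}

\section{Zonotopal tilings and Auslander pairs}\label{sec5}

For a set $\cF$ with $\cV\subseteq\cF\subseteq\cS$, we put
\[
M_\cF=\Lambda\oplus\bigoplus_{\alpha\in\cF\cap\cI}X_\alpha,\qquad A_\cF=\End_\Lambda(M_\cF)^{\op}=e_\cF\Gamma e_\cF,\qquad Q_\cF=A_\cF e .
\]
The module $M_\cF$ is a generator-cogenerator, and $Q_\cF$ is the sum of the indecomposable projective-injective $A_\cF$-modules.

\begin{Prop}\label{propAG}
Assume that $\cF$ is separated, and write $A=A_\cF$. For every $\alpha\in\cF\cap\cI$, there is an exact sequence of graded $A$-modules
\begin{equation}\label{eqAG}
0\to Ae_\alpha\to N^0\to\cdots\to N^{2d-1}\to D(e_\alpha A)\langle-2d\rangle\to0
\end{equation}
with $N^j\in\add Q_\cF$. In particular, $(A_\cF,Q_\cF)$ is a relative $2d$-Auslander--Gorenstein pair.
\end{Prop}
\begin{proof}
Write $M=M_\cF$. Splicing the sequences \eqref{eqhalf} for $\alpha$ and $-\alpha$, we get an exact sequence
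\[
0\to X_\alpha\to J^0\to\cdots\to J^{2d-1}\to X_\alpha\langle-2n\rangle\to0
\]
with projective-injective middle terms. Put $N^j=\Hom_\Lambda(M,J^j)$. By Theorem~\ref{thmext}, $\Ext^i_\Lambda(M,X_\alpha)=0$ for $1\leq i\leq2d-2$. Hence $0\to Ae_\alpha\to N^0\to\cdots\to N^{2d-1}$ is exact.

By Proposition~\ref{propsym}, $\Hom_\Lambda(M,J)\simeq (D\Hom_\Lambda(J,M))\langle2r\rangle$, naturally in the projective module $J$. The functor $D\Hom_\Lambda(-,M)$ is right exact. Therefore the cokernel of $N^{2d-2}\to N^{2d-1}$ is
\[
\big(D\Hom_\Lambda(X_\alpha\langle-2n\rangle,M)\big)\langle2r\rangle=D(e_\alpha A)\langle-2d\rangle .
\]
This gives \eqref{eqAG}. These sequences show that $\domdim A\geq2d$, that $A$ has injective dimension at most $2d$, and that $DA$ has projective dimension at most $2d$.
\end{proof}

We now show that tilings give finite global dimension. The argument uses only the faces around one vertex, so the tiling need not be regular.

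\begin{Prop}\label{propfinite}
If $\cF$ is the vertex set of a fine zonotopal tiling, then $A_\cF$ has finite global dimension.
\end{Prop}
\begin{proof}
Every subset of $E$ with $d+1$ elements is the support of some $\lambda\in\ker\pi$. As $\cF$ is separated, the sign patterns of $\lambda$ and $-\lambda$ on this subset cannot both occur in $\cF$. So $\cF$ shatters only sets with at most $d$ elements. By Theorem~\ref{thmGP} and Lemma~\ref{lemample}, $\cF$ is ample.

Fix $\alpha\in\cF\cap\cB$ and put $K=\lk_\cF(\alpha)$. The faces of $K$ are shattered by $\cF$, so they have at most $d$ elements. For $\sigma\in K$, consider the $C$-module
\[
V_\sigma=R/\big(z_i,\ z_j^2\mid i\in\sigma,\ j\in E\setminus\sigma\big),
\]
with its generator placed at $\alpha$. The space $e_\beta V_\sigma$ has basis $z^{\alpha\dif\beta}$ if $\sigma\cap(\alpha\dif\beta)=\emptyset$, and it is zero otherwise.

Choose $b\supseteq\sigma$ with $|b|=d$. The $u_i$ with $i\in b$ span all linear forms. So $V_\sigma$ is the quotient of $H$ by the $d$ elements $z_i$, $i\in\sigma$, and $u_j$, $j\in b\setminus\sigma$. These form a system of parameters of the Cohen--Macaulay ring $H$, and hence a regular sequence. Their Koszul complex is a finite projective resolution of $V_\sigma$, whose terms are sums of modules $Ce_{\alpha^G}$ with $G\subseteq\sigma$. By the definition of $K$, all these terms lie in $\add Ce_\cF$.

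For $\sigma\subseteq\sigma'$, there is a canonical surjection $V_\sigma\to V_{\sigma'}$. Define a bounded complex $Y$ by
\[
Y_p=\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_p}V_{\sigma_0},
\]
where the sum runs over the chains in the poset $K$, which includes the empty face. The differential is the alternating sum of the maps omitting one member of the chain. The omission of $\sigma_0$ acts by $V_{\sigma_0}\to V_{\sigma_1}$, and the other omissions act by the identity. By the previous paragraph, $Y$ is isomorphic in the derived category to a bounded complex $P$ with terms in $\add Ce_\cF$.

Let $\beta\in\cF$, and put $F=\alpha\dif\beta$ and $K_F=\{\sigma\in K\mid\sigma\cap F\neq\emptyset\}$. Then $e_\beta Y$ is the relative chain complex of the order complexes of $K$ and $K_F$. The first of these is a cone with apex $\emptyset$. If $\beta=\alpha$, then $K_F$ is empty, and $e_\alpha Y$ has homology $k$ concentrated in degree zero. If $\beta\neq\alpha$, the order preserving map $\sigma\mapsto\sigma\cap F$ is a homotopy equivalence from $K_F$ to the poset of non-empty faces of $K|_F$. This poset is acyclic by Lemma~\ref{lemlink}, so $e_\beta Y$ is exact.

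Since $\cU\subseteq\cF\setminus\{\alpha\}$, the homology of $Y$ is annihilated by $e_\cU$. By Corollary~\ref{corepi}(ii), the complex $\Gamma\otimes_CP$ has the same homology as $Y$. Consequently, $e_\cF\Gamma\otimes_CP$ is a bounded complex of projective $A_\cF$-modules whose only homology is the simple module at $\alpha$. So every simple $A_\cF$-module has finite projective dimension.
\end{proof}

We can now complete the proof of the main result.

\begin{Theorem}\label{mainthm}
Let $\cV\subseteq\cF\subseteq\cS$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\cF$ is the vertex set of a fine zonotopal tiling of $Z$.
\item $(A_\cF,Q_\cF)$ is a relative $2d$-Auslander pair.
\item $M_\cF$ is a $(2d-1)$-cluster tilting $\Lambda$-module.
\end{enumerate}
In this case, $A_\cF$ has $\binom nd$ simple modules and $\gldim A_\cF=\domdim A_\cF=2d$.
\end{Theorem}
\begin{proof}
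The implication (i)$\implies$(ii) follows from Propositions~\ref{propAG} and~\ref{propfinite}. The equivalence of (ii) and (iii) is Theorem~\ref{thmIyama}.

Assume (ii) and (iii). By Theorem~\ref{thmext} and Lemma~\ref{lemGordan}, $\cF$ is separated. It remains to compute $m=|\cF\cap\cI|$. Write $A=A_\cF$, and let $c(t)$ be its graded Cartan matrix. The column $c_\alpha(t)$ is the graded dimension vector of $Ae_\alpha$. The anti-involution shows that $c(t)$ is symmetric, so $D(e_\alpha A)$ has graded dimension vector $c_\alpha(t^{-1})$.

By Proposition~\ref{propsym}, we have $c_\gamma(t^{-1})=t^{-2r}c_\gamma(t)$ for $\gamma\in\cP$. For $\alpha\in\cF\cap\cI$, the sequence \eqref{eqAG} gives
\[
c_\alpha(t^{-1})\in t^{2d}c_\alpha(t)+\sum_{\gamma\in\cP}\ZZ[t,t^{-1}]\,c_\gamma(t).
\]
Taking determinants, we obtain
\[
\det c(t^{-1})=t^{2dm-2r|\cP|}\det c(t).
\]
We now use Wilson's argument \cite{Wi}. The simple $A$-modules have finite graded projective resolutions, so $c(t)$ is invertible over $\ZZ[t]$. As $c(0)$ is the identity matrix, $\det c(t)=1$. Hence
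\[
m=\frac rd\,|\cP|=\frac{n-d}{d}\binom{n-1}{d-1}=\binom{n-1}{d}.
\]
The set $\cV$ indexes the regions of a generic central arrangement of $n$ hyperplanes in $\RR^d$. It therefore has $2\sum_{j=0}^{d-1}\binom{n-1}{j}$ elements. Thus $|\cF|=|\cV|+m=\sum_{j=0}^d\binom nj$, and (i) follows from Theorem~\ref{thmGP}.

Finally, $A$ has $|\cP|+m=\binom nd$ simple modules. As $m>0$, it is not self-injective. Hence $\domdim A\leq\gldim A$, and both dimensions are equal to $2d$.
\end{proof}

By \cite[Theorem~4.3]{CP}, each pair $(A_\cF,Q_\cF)$ of Proposition~\ref{propAG} has a unique basic $d$-tilting-cotilting module whose dominant and codominant dimensions are at least $d$. We can identify it.

\begin{Cor}\label{cortilting}
Let $\cF\supseteq\cV$ be separated. The canonical $d$-tilting-cotilting module of $(A_\cF,Q_\cF)$ is
\[
T=\Hom_\Lambda(M_\cF,M_{-\cF}),
\]
and $\End_{A_\cF}(T)^{\op}\simeq A_{-\cF}$.
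\end{Cor}
\begin{proof}
By the proof of \cite[Theorem~3.2]{CP}, the canonical module has the same indecomposable summands as the sum of $Q_\cF$ and the $d$-th cosyzygy of $A_\cF$. Let $\alpha\in\cF\cap\cI$. As $d\leq2d-2$, we have $\Ext^i_\Lambda(M_\cF,X_\alpha)=0$ for $1\leq i\leq d$. So the sequence \eqref{eqhalf} for $\alpha$ remains exact under $\Hom_\Lambda(M_\cF,-)$, and $\Hom_\Lambda(M_\cF,X_{-\alpha})$ is a $d$-th cosyzygy of $A_\cF e_\alpha$. The functor $\Hom_\Lambda(M_\cF,-)$ is fully faithful, since $M_\cF$ is a generator. Hence $T$ is basic and has the stated endomorphism algebra.
\end{proof}

\begin{Remark}\label{remCartan}
The Cartan numbers can be read from the arrangement. For $\alpha,\beta\in\cB$, the dimension of $e_\alpha\Gamma e_\beta$ is the number of common vertices of $\Pi_\alpha$ and $\Pi_\beta$. Indeed, put $F=\alpha\dif\beta$. The component of $k[\Sigma_\beta]$ at $\alpha$ is zero if $F\notin\Sigma_\beta$. Otherwise it is $z^F$ times the face ring of the star of $F$ in the variables $z_i^2$. The sequence $\theta$ is a regular system of parameters on it, and it is linear in these variables. So the dimension of the quotient is the number of facets of $\Sigma_\beta$ which contain $F$.
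\end{Remark}

\section{Examples}\label{sec6}

\begin{Example}
Let $n=d+1$. Then $\pi^{-1}(\xi)$ is a line with $d+1$ marked points. The set $\cP$ indexes the $d$ bounded segments, and $\cI=\{\alpha,-\alpha\}$ indexes the two rays. The algebra $\Lambda$ is the Brauer tree algebra of a line with $d$ edges and no exceptional vertex, and $X_{\pm\alpha}$ are the simple modules at its two ends. The zonotope has two tilings, each with one interior vertex. Both give the basic algebra of a finite type block of a Schur algebra with $d+1$ simple modules.
\end{Example}

\begin{Example}
Let $d=2$ and $n=4$, so that $Z$ is an octagon. Four generic lines in the plane bound two triangles and one quadrilateral. By Remark~\ref{remCartan}, $\Lambda$ has dimension $20$ and Cartan matrix
\[
\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix}.
\]
The local algebra at the quadrilateral needs two generators, so $\Lambda$ has infinite representation type. There are eight non-projective modules $X_\alpha$, one for each unbounded region. The eight rhombus tilings of the octagon give eight $3$-cluster tilting modules, each with three non-projective summands. Their endomorphism algebras have six simple modules and global dimension four.
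\end{Example}

\begin{Example}
Let $d=2$ and let $n\geq3$ be arbitrary. The tilings are the rhombus tilings of a $2n$-gon. They correspond to the commutation classes of reduced words for the longest element of the symmetric group on $n$ letters \cite{El}. Hence $\Lambda$ is a symmetric algebra with $n-1$ simple modules which has a $3$-cluster tilting module for each such class. For $n=3,4,5,6$, this gives $2,8,62,908$ modules, respectively.
\end{Example}

\begin{Example}
Let $v_i=(1,i,\dots,i^{d-1})$. The tilings of this cyclic zonotope are the elements of the higher Bruhat order $B(n,d)$ of Manin and Schechtman, and its covering relations are given by flips; see \cite{Zi,GP}. A flip replaces a single interior vertex. By Theorem~\ref{mainthm}, $B(n,d)$ parametrises the basic $(2d-1)$-cluster tilting modules in $\add\bigoplus_\alpha X_\alpha$. Two elements related by a covering relation give modules which differ in exactly one indecomposable summand.
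\end{Example}

\end{document}
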